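\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\D}{{\rm d}}
\newcommand{\II}{{\rm i}}
\newcommand{\wh}{\widetilde{h}}
\newcommand{\Bal}{\operatorname{Bal}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill q.e.d.\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Meta-conformal invariance of non-linear\\[1mm] and noisy diffusion-limited erosion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In one space dimension, the linearised and noiseless equation of diffusion-limited erosion is known to have a non-local symmetry made of three commuting Virasoro algebras. Both approximations are removed here. On a ring, the Janssen-de Dominicis action of the moving-boundary problem, with its complete non-linearity and with gaussian or shot noise, is shown to be invariant under three commuting centre-less Virasoro algebras. The generators are non-linear and reduce to the known ones. They come from a canonical change of variables which eliminates the non-linearity and the noise together, in any dimension $d$, and which gives an $\mathfrak{so}(d+2,1)$ symmetry for an eroding cavity. The conservation laws fix all connected height correlators to leading order in the noise strength. An infinite family of non-gaussian correlators is found in closed form, and a Bargmann superselection rule is proven for the lattice process.
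\end{abstract}

\section{Introduction}

A symmetry of a free field theory is most useful when it persists in the presence of interactions, as conformal invariance does at equilibrium critical points \cite{BPZ}. Far from equilibrium, extensions of scale-invariance are mostly constructed for linear equations without noise \cite{HP}, and it is rarely known whether they survive in the system which such an equation approximates. We answer this question for the field theory of {\bf diffusion-limited erosion} ({\sc dle}) \cite{MD,KM}. Small fluctuations of the eroding interface obey
\begin{equation}\label{lin}
\partial_t h=-\nu|D|h+(2\nu T)^{1/2}\eta
\end{equation}
where $|D|$ multiplies the Fourier mode $\vec k$ by $|\vec k|$, $\eta$ is a unit white noise, $\nu>0$ and $T\geq0$. The dynamical exponent is $z=1$. Eq.~(\ref{lin}) is the lowest order of the following problem.

\head{Example 1:}
Let $\vec r$ lie on a $d$-dimensional torus $\sB$ of side $L$. A solid fills the region $y>H(t,\vec r)$ and is corroded by particles which diffuse through the fluid $y<H$, from a source at $y=-\infty$. They reach the interface with a density $\omega_H$, the harmonic measure, normalised to unit mean. Without noise, $\partial_tH=\nu\omega_H$. With $H=\nu t+h$, this is the stable Hele-Shaw equation \cite{AMS}
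\begin{equation}\label{HS}
\partial_t h=-\nu\, G_h h\;\;,\;\;\omega_H=1-G_hh .
\end{equation}
The Dirichlet-to-Neumann operator $G_h$, defined in section~4, depends non-linearly and non-locally on $h$, and $G_0=|D|$.

\head{Example 2:}
If the particles arrive at Poisson times and each removes a volume $2T$, the local erosion rate has the cumulant generating function $\nu\omega_Hf_{\rm s}(p)$. Keeping two cumulants only replaces $f_{\rm s}$ by $f_{\rm g}$, where
\begin{equation}\label{noises}
f_{\rm s}(p)=\frac{e^{2Tp}-1}{2T}\;\;,\;\; f_{\rm g}(p)=p+Tp^2 .
\end{equation}
We call these {\bf shot noise} and {\bf gaussian noise}. The latter corresponds to the Langevin equation $\partial_th=-\nu G_hh+(2\nu T\omega_H)^{1/2}\eta$.

\medskip
The standard response-field construction \cite{Tauber,LB} treats both cases at once.

\head{Definition 1:}
{\it A {\bf noise function} is a smooth function $f$ on an open interval $I\ni0$, with $f'>0$, $f(0)=0$, $f'(0)=1$ and $f''(0)=2T$. The {\bf full action} of {\sc dle} is $\int\D t\,\sL$, with
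\begin{equation}\label{action}
\sL=\int_{\sB}\!\D\vec r\;\wh\,\partial_tH-\sH\;\;,\;\;
\sH=\nu\int_{\sB}\!\D\vec r\;\omega_H\,f(\wh).
\end{equation}
It is defined for $t>0$ on smooth paths $\gamma=(H,\wh)$ with $H>0$ and $\wh\in I$.}

\medskip
Henkel \cite{H16,H17} showed that for $d=1$ and $T=0$, eq.~(\ref{lin}) has a non-local {\em meta-conformal} symmetry, the direct sum of three centre-less Virasoro algebras, and that co-variance reproduces the response function. The co-variant correlator vanishes. He left open how to include the noise, how to derive a Bargmann superselection rule, and what the generators mean geometrically. In later work on meta-conformal and related algebras \cite{HS19,HKS,SH22}, the invariant equations are again linear and noiseless.

On the non-linear side, Richardson \cite{Rich} found that the noiseless Hele-Shaw flow conserves the harmonic moments of the fluid. This holds in any dimension \cite{MW93} and, with weighted moments, in a fixed inhomogeneous medium \cite{Zab}. In the plane it leads to the commuting flows of the dispersionless Toda hierarchy \cite{MWZ}, and relations with the Virasoro algebra have been discussed through the Riemann map \cite{Vas}. An action and a hamiltonian structure for stochastic Laplacian growth were given in \cite{AMW}. For the lattice process, also known as internal {\sc dla}, the harmonic moments become martingales, which were used to prove the gaussian limit \cite{JLS,BSY}. Our construction builds on Richardson's moments. The new step is to weight them by a function of the response field, chosen such that they become canonical variables of the noisy theory. This leads to the following result.

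\head{Theorem.}
{\it Let $f$ be any noise function.

\noindent (a) For $d=1$, any $L$ and any $\xi\in\mathbb R$, the full action (\ref{action}) has dynamical symmetries $A_n,B_n^{\pm}$, $n\in\mathbb Z$, given by eqs.~(\ref{V},\ref{gen}). They span the direct sum of three centre-less Virasoro algebras. For $\wh=0$, to first order in $h$ and for $L\to\infty$, they reduce to the generators of \cite{H17}, with scaling dimension $\xi$.

\noindent (b) For any $d\geq1$, every admissible symmetry operator of the Laplace equation (definition~4) lifts to a dynamical symmetry of the full action. For a cavity eroded from a point source, these include the Lie algebra $\mathfrak{so}(d+2,1)$.

\noindent (c) The underlying conservation laws determine the connected tree-level correlators $C_{n+1}$ of one height at time $t$ with $n$ heights at time $s$ (definition~5). For $d=1$, momenta $k_1,\ldots,k_n>0$ with sum $K$, and $\tau\geq0$,}
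\begin{equation}\label{chiral}
\lim_{s\to\infty}C_{n+1}(s+\tau,s;k_1,\ldots,k_n)=g^{(n)}(0)\,\frac{e^{-\nu K\tau}}{K}
\;\;,\;\; g(p):=\frac{f'(p)-1}{f'(p)+1}.
\end{equation}

\head{Comment 1:}
For $n=1$, eq.~(\ref{chiral}) is the stationary correlator $Te^{-\nu K\tau}/K$ of (\ref{lin}). All higher connected correlators of (\ref{lin}) vanish, so the cases $n\geq2$ probe the terms which (\ref{lin}) neglects.

\head{Comment 2:}
Parts (a) and (b) are exact statements on the action, with no expansion in $h$ or $T$. As in \cite{H17}, the symmetries are infinitesimal and the $A_n$ vanish on solutions. We do not regularise the functional integral, so loop corrections and possible anomalies are not treated. The superselection rule of proposition~10 does hold exactly for the stochastic lattice process.

\medskip
Section~2 recalls the linear generators, and section~3 shows why they must be modified. Section~4 collects the potential theory which we need. The new generators are constructed in section~5, where propositions~3 to~5 and corollary~1 prove parts (a) and (b). The Ward identities are stated in section~6 and solved in section~7. Propositions~6 and~9 prove part (c).

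\section{Linear meta-conformal invariance}

What should a symmetry of the noisy, non-linear theory be? We use Noether's notion.

\head{Definition 2:}
{\it A variation $\delta\gamma=V[\gamma]$ is a {\bf dynamical symmetry} if it changes $\sL$ by a total time derivative, on every path. The commutator of two variations is $[V,V']:=DV\cdot V'-DV'\cdot V$, where $DV$ is the derivative with respect to $\gamma$.}

\medskip
Complex linear combinations of real variations are allowed. For linear generators, $[V,V']$ is the usual commutator of operators.

Let $\Pi_\pm$ project on the positive and negative Fourier modes, and set $\zeta_\pm=\nu t\mp\II r$. With the velocity $\nu$ restored and $B_n^\pm$ rescaled by $\nu^n$, the symmetry generators of \cite[Prop.~4]{H17} are
\begin{equation}\label{lingen}
A_n=-t^{n+1}\bigl(\partial_t+\nu|D|\bigr)\;\;,\;\;
B_n^{\pm}=-\Bigl(\pm\II\,\zeta_\pm^{n+1}\partial_r+(n+1)\xi\,\zeta_\pm^{n}\Bigr)\Pi_\pm .
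\end{equation}
Their only non-vanishing commutators are
\begin{equation}\label{vir}
[A_n,A_m]=(n-m)A_{n+m}\;\;,\;\;[B_n^\pm,B_m^\pm]=(n-m)B^\pm_{n+m}.
\end{equation}

\section{Impossibility of keeping the linear generators}

The generator $B_{-1}^++B_{-1}^-=|D|$ already fails in the full theory, for two independent reasons.
\begin{enumerate}
\item One has $G_hh=|D|h-\partial_r(h\partial_rh)-|D|(h|D|h)+{\rm O}(h^3)$ \cite{CS}. For $k>0$, the quadratic term turns the modes $e^{2\II kr}$ and $e^{-\II kr}$ into $-2k^2e^{\II kr}$. The variation $\delta h=|D|h$ multiplies the product of the incoming modes by $3k$, but the outgoing mode by $k$. Hence it is not a symmetry of (\ref{HS}).
\item The term $\int\wh\,\partial_th$ is invariant if $\delta\wh=-|D|\wh$. The noise term $-\nu T\int\wh^2$ then changes by $2\nu T\int\wh|D|\wh\neq0$.
\end{enumerate}
We therefore look for generators which are non-linear and which mix $h$ with $\wh$.

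\section{Dirichlet-to-Neumann operator and balayage}

Two geometries can be treated together. The {\bf slab} is that of example~1. In the {\bf cavity}, the source is the origin of $\mathbb R^{d+1}$ and $\sB$ is the unit sphere. A point $\vec x$ then has the coordinates $\vec r=\vec x/|\vec x|$ and $y=(|\vec x|^{d+1}-1)/(d+1)$. In both cases the volume element is $\D\vec r\,\D y$, the fluid is $\{y<H\}$, the interface is $\Sigma=\{y=H\}$ and the {\bf eroded layer} is $E=\{0<y<H\}$.

Let $\sA_H$ be the space of bounded complex harmonic functions in the fluid which are smooth up to $\Sigma$. For $u\in\sA_H$, write $u_*$ for its value at the source. The {\bf Dirichlet-to-Neumann operator} acts on $b=u|_\Sigma$ by $(G_Hb)\,\D\vec r=\partial_nu\,\D S$, with the normal pointing into the solid. We use the following standard facts.

\head{Lemma 1:} \cite{Gar,Lannes}
{\it Every smooth $b$ on $\sB$ is the boundary value of a unique $u\in\sA_H$. The operator $G_H$ preserves smoothness and is symmetric. If $H$ and $b$ depend smoothly on parameters, then $u$ is jointly smooth in these and in $\vec x$, up to $\Sigma$. Its variation $\delta u$ at fixed $\vec x$ lies in $\sA_H$, and}
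\begin{equation}\label{had}
\delta b=\bigl(\delta u+\delta H\,\partial_yu\bigr)\big|_\Sigma .
\end{equation}

\head{Definition 3:}
{\it A linear functional $\mu$ on $\sA_H$ is {\bf regular} if $\mu(u)=\int_\sB\D\vec r\,\rho\,u|_\Sigma$ with a smooth $\rho$. This unique density is the {\bf balayage} $\rho=\Bal\mu$.}

\head{Lemma 2:}
{\it The following functionals are regular: (i) $u_*$, and the value of $u$ or of any derivative of $u$ at an interior point; (ii) $\int_E\vartheta u$, for $\vartheta$ smooth on $\overline E$; (iii) $\int_\sB\D\vec r\,(\vec\vartheta\cdot\nabla u)|_\Sigma$, for smooth $\vec\vartheta$. The harmonic measure, defined by
\begin{equation}\label{omega}
\int_\sB\!\D\vec r\;\omega_H\,u|_\Sigma=|\sB|\,u_* ,
\end{equation}
equals $1-G_HH$ in the slab.}

\head{Proof:}
(i) The Poisson kernel of a smooth domain is smooth.

(ii) Let $v$ be the bounded solution of $\Delta v=\vartheta\,1_E$ in the fluid, with $v|_\Sigma=0$. It is smooth near $\Sigma$, since $H>0$. Green's formula gives $\int_E\vartheta u=\int_\Sigma u\,\partial_nv\,\D S$.

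(iii) On $\Sigma$, the gradient of $u$ is a combination of $G_Hb$ and of tangential derivatives of $b$, with smooth coefficients. Use the symmetry of $G_H$ and integrate by parts.

Finally, in the slab let $v\in\sA_H$ have the boundary value $H$. Then $y-v$ vanishes on $\Sigma$, and its flux is $1-G_HH$ through $\Sigma$ and $1$ at $y=-\infty$. Green's formula for $u$ and $y-v$ gives (\ref{omega}).\eop

By elliptic regularity, all these densities depend smoothly on parameters.

\head{Definition 4:}
{\it A linear operator $\ell$, acting on each space $\sA_H$ with $H>0$, is {\bf admissible} if (i) it maps smooth families to smooth families, with $\delta(\ell u)=\ell\,\delta u$, and (ii) $\mu\circ\ell$ is regular whenever $\mu$ is, with smooth dependence on parameters.}

\medskip
Admissible operators form an associative algebra. By lemma~2, it contains every first-order differential operator with fixed smooth coefficients which preserves the spaces $\sA_H$.

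\head{Example 3:}
In the cavity, let $\vec v$ generate a translation, rotation, dilatation or special conformal transformation of $\mathbb R^{d+1}$. The operators
\begin{equation}\label{ck}
\ell_{\vec v}=\vec v\cdot\nabla+\frac{d-1}{2(d+1)}\,{\rm div}\,\vec v
\end{equation}
preserve harmonicity and represent $\mathfrak{so}(d+2,1)$ faithfully \cite{East}. They are admissible.

\medskip
Now consider the ring, that is, the slab with $d=1$. Since powers of $r$ are not periodic, we introduce
\begin{equation}\label{chi}
\zeta=y-\II r\;\;,\;\;\chi(\zeta)=\frac L\pi\tanh\frac{\pi\zeta}L .
\end{equation}
This maps the cylinder, completed by its two ends, conformally onto the Riemann sphere. The fluid becomes a smooth Jordan domain. It contains the source $\chi=-L/\pi$, and also $\chi=0$ and $\chi=\infty$, since these two points lie on the line $y=0$. Each $u\in\sA_H$ splits uniquely as $u=u_*+u_++u_-$, where $u_+$ is holomorphic, $u_-$ is anti-holomorphic and both vanish at the source. Call the corresponding subspaces $\sA_H^\pm$.

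Let $\mathscr F$ be the space of meromorphic functions in the fluid which are smooth up to $\Sigma$ and have poles at $\chi=0,\infty$ only. Subtracting the principal parts and a constant shows that $\mathscr F=\sA_H^+\oplus\mathbb C[\chi,\chi^{-1}]$. With $\mathscr P$ the projection on the first summand, define
\begin{equation}\label{elln}
\ell_n^+u=\mathscr P\Bigl[\chi^{n+1}\partial_\chi u_++(n+1)(1-\xi)\chi^nu_+\Bigr]\;\;,\;\;
\ell_n^-u=\overline{\ell_n^+\bar u}.
\end{equation}
For a point $\chi=a$ inside the solid, let $N_a=(a-\chi)^{-1}-(a+L/\pi)^{-1}\in\sA_H^+$.

\head{Lemma 3:}
{\it The operators $\ell_n^\pm$, $n\in\mathbb Z$, are admissible and linearly independent. They obey}
\begin{gather}
[\ell_m^\pm,\ell_n^\pm]=(n-m)\,\ell_{n+m}^\pm\;\;,\;\;[\ell_m^+,\ell_n^-]=0,\label{ellcomm}\\
\ell_n^+N_a=-\bigl(a^{n+1}\partial_a+(n+1)\xi a^n\bigr)N_a .\label{ellN}
\end{gather}

\head{Proof:}
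First, $u\mapsto u_+$ is admissible. Condition (i) holds because $u_+$ is the primitive of $\partial_\zeta u\,\D\zeta$ which vanishes at the source. For (ii), write a smooth density as $\rho=c\,\omega_H+\partial_r\vartheta$, with $c$ the mean of $\rho$ and $\vartheta$ periodic. By (\ref{omega}),
\[
\int\!\D r\,\rho\,u_+|_\Sigma=-\int\!\D r\,\vartheta\,(\partial_rH-\II)\,(\partial_\zeta u)|_\Sigma ,
\]
which is regular by lemma~2(iii). Next, the bracket in (\ref{elln}) has smooth coefficients near $\Sigma$. The projection $\mathscr P$ subtracts from it a Laurent polynomial, whose finitely many coefficients are fixed combinations of values and derivatives of $u_+$ at the interior points $0$, $\infty$ and $-L/\pi$. Hence $\ell_n^+$ satisfies (i), and it satisfies (ii) by lemma~2(i,iii).

The differential operators in the bracket obey the first relation (\ref{ellcomm}) on $\mathscr F$ and preserve $\mathbb C[\chi,\chi^{-1}]$. So they obey it on the quotient, which $\mathscr P$ identifies with $\sA_H^+$. Moreover $\ell_m^+\ell_n^-=\ell_n^-\ell_m^+=0$.

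For $u=N_a$, the bracket is a rational function with poles at $0$, $\infty$ and $a$ only. Up to a Laurent polynomial, it equals its principal part at $a$, which is $a^{n+1}(a-\chi)^{-2}-(n+1)\xi a^n(a-\chi)^{-1}$. This proves (\ref{ellN}). The coefficients $a^{n+1}$ of the double pole show the linear independence of the $\ell_n^+$. The $\ell_n^-$ are their conjugates and annihilate $\sA_H^+$.\eop

\section{Non-linear meta-conformal generators}

Let $P$ be the inverse function of $f$. For shot noise, $P'(U)=1/(1+2TU)$. Our new variables are the harmonic function $U\in\sA_H$ and the {\bf weighted moments} $M$, defined by
\begin{equation}\label{UM}
U|_\Sigma=f(\wh)\;\;,\;\; M(u)=\int_EP'(U)\,u-\nu t\,|\sB|\,u_*\qquad(u\in\sA_H).
\end{equation}
By the maximum principle, $U$ takes its values in $f(I)$, so $P(U)$ is defined throughout the fluid. By lemma~2, $M$ is regular. For $\wh=0$, one recovers Richardson's moments.

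To a variation $\delta=(\delta H,\delta\wh)$ at fixed $t$, we associate
\begin{equation}\label{Wmu}
W=\delta U\;\;,\;\;\mu(u)=\int_\sB\!\D\vec r\;\delta H\,\bigl(P'(U)u\bigr)\big|_\Sigma+\int_EP''(U)\,Wu .
\end{equation}
Differentiating (\ref{UM}) gives $\delta\bigl(M(u)\bigr)=\mu(u)+M(\delta u)$ for any smooth family $u$.

\head{Proposition 1:}
{\it The map $\delta\mapsto(W,\mu)$ is a bijection from smooth complex variations onto the pairs with $W\in\sA_H$ and $\mu$ regular. Its inverse is
\begin{equation}\label{inv}
\delta H=f'(\wh)\,\Bal\Bigl[u\mapsto\mu(u)-\int_EP''(U)Wu\Bigr]\;\;,\;\;
\delta\wh=\frac{(W+\delta H\,\partial_yU)|_\Sigma}{f'(\wh)} .
\end{equation}
The variables $U$ and $M$ are canonically conjugate:}
\begin{equation}\label{symp}
\sigma(\delta_1,\delta_2):=\int_\sB\!\D\vec r\,\bigl(\delta_1\wh\,\delta_2H-\delta_2\wh\,\delta_1H\bigr)=\mu_2(W_1)-\mu_1(W_2).
\end{equation}

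\head{Proof:}
On $\Sigma$ one has $P'(U)=1/f'(\wh)$. The first formula (\ref{inv}) is therefore (\ref{Wmu}) solved for $\delta H$, which lemma~2(ii) allows. The second is (\ref{had}) with $b=f(\wh)$. Insert it into $\sigma$. The terms $\delta_1H\,\delta_2H\,\partial_yU$ cancel, which leaves
\[
\sigma(\delta_1,\delta_2)=\int_\sB\!\D\vec r\;P'(U)\bigl(W_1\,\delta_2H-W_2\,\delta_1H\bigr)\big|_\Sigma .
\]
This equals $\mu_2(W_1)-\mu_1(W_2)$, because the terms $\int_EP''(U)W_1W_2$ cancel there as well.\eop

The hamiltonian vector field $V_Q$ of a functional $Q$ is defined by $\delta Q=\sigma(\delta,V_Q)$. By proposition~1, its components $(W_Q,\mu_Q)$ can be read off from
\begin{equation}\label{read}
\delta Q=\mu_Q(W)-\mu(W_Q).
\end{equation}
Let $\{Q,Q'\}=\sigma(V_{Q'},V_Q)$ be the variation of $Q$ along $V_{Q'}$. The form $\sigma(\delta_1,DV_Q\cdot\delta_2)$ is the second derivative of $Q$, hence symmetric. Differentiating $\{Q,Q'\}$ thus gives the usual rule
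\begin{equation}\label{hom}
[V_Q,V_{Q'}]=V_{\{Q,Q'\}}.
\end{equation}

\head{Proposition 2:}
{\it On every solution of the equations of motion of (\ref{action}), one has $\partial_tU=0$, and $M(u)$ is constant for each time-independent harmonic function $u$. On every path,}
\begin{equation}\label{free}
\sL=-M(\partial_tU)+\frac{\D F}{\D t}\;\;,\;\;F=\int_EP(U)-\nu t\,|\sB|\,U_* .
\end{equation}

\head{Proof:}
By (\ref{omega}), $\sH=\nu|\sB|U_*$, so $\delta\sH=\nu|\sB|W_*$. By (\ref{read}), the vector field $X:=V_\sH$ has
\begin{equation}\label{X}
W_\sH=0\;\;,\;\;\mu_\sH(u)=\nu|\sB|u_* .
\end{equation}
Any variation of a path gives
\begin{equation}\label{dL}
\delta\sL=\frac{\D}{\D t}\int_\sB\!\D\vec r\;\wh\,\delta H+\sigma(\delta,\partial_t\gamma-X),
\end{equation}
so the equations of motion are $\partial_t\gamma=X$. On a solution, $\partial_tU=W_\sH=0$ and $\frac{\D}{\D t}M(u)=\mu_\sH(u)-\nu|\sB|u_*=0$. Finally, $P(U)|_\Sigma=\wh$ implies $\frac{\D F}{\D t}=\int_\sB\D\vec r\,\wh\,\partial_tH-\sH+M(\partial_tU)$.\eop

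In the new variables, the lagrangian (\ref{free}) is bilinear and has no noise term. All dependence on $f$ has moved into the change of variables and into the boundary term $F$. Linear transformations of $U$ can now be lifted.

\head{Proposition 3:}
{\it For every admissible $\ell$, the charge $Q_\ell=M(\ell U)$ is conserved. Its hamiltonian vector field $V_\ell$ is
\begin{equation}\label{V}
\delta H=f'(\wh)\,\Bal\Bigl[u\mapsto M(\ell u)+\int_EP''(U)\,(\ell U)\,u\Bigr]\;\;,\;\;
\delta\wh=\frac{(\delta H\,\partial_yU-\ell U)|_\Sigma}{f'(\wh)}
\end{equation}
and is a dynamical symmetry of the full action. The linear map $\ell\mapsto V_\ell$ is injective, and}
\begin{equation}\label{Vcomm}
[V_\ell,V_{\ell'}]=V_{[\ell',\ell]}\;\;,\;\;\partial_tV_\ell+[V_\ell,X]=0 .
\end{equation}

\head{Proof:}
By admissibility, $\delta Q_\ell=\mu(\ell U)+M(\ell W)$ and $M\circ\ell$ is regular. Comparison with (\ref{read}) gives
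\begin{equation}\label{Wl}
W_\ell=-\ell U\;\;,\;\;\mu_\ell=M\circ\ell ,
\end{equation}
and (\ref{inv}) turns this into (\ref{V}). If $V_\ell=0$, then $\ell U=0$ for all small real $U\in\sA_H$, hence $\ell=0$. Varying $Q_\ell$ along $V_{\ell'}$ and along $X$, we find
\begin{gather*}
\{Q_\ell,Q_{\ell'}\}=M(\ell'\ell U)-M(\ell\ell'U)=Q_{[\ell',\ell]},\\
\partial_tQ_\ell+\{Q_\ell,\sH\}=-\nu|\sB|(\ell U)_*+\nu|\sB|(\ell U)_*=0 ,
\end{gather*}
where $\partial_t$ acts on the explicit time-dependence. So $Q_\ell$ is conserved, and (\ref{hom}) gives (\ref{Vcomm}). On any path,
\[
\sigma(V_\ell,\partial_t\gamma-X)=-\frac{\D Q_\ell}{\D t}+\partial_tQ_\ell+\{Q_\ell,\sH\}=-\frac{\D Q_\ell}{\D t}.
\]
By (\ref{dL}), $\delta\sL$ is a total derivative.\eop

The second relation (\ref{Vcomm}) says that $V_\ell$ maps solutions to solutions, infinitesimally. With example~3, we obtain at once:

\head{Corollary 1:}
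{\it For every $d\geq1$, the generators $-V_{\ell_{\vec v}}$ form a Lie algebra $\mathfrak{so}(d+2,1)$ of dynamical symmetries of the full action in the cavity.}

\head{Proposition 4:}
{\it On the ring, the generators
\begin{equation}\label{gen}
A_n[\gamma]=-t^{n+1}\bigl(\partial_t\gamma-X(\gamma)\bigr)\;\;,\;\;B_n^\pm=V_{\ell_n^\pm}\qquad(n\in\mathbb Z)
\end{equation}
are linearly independent dynamical symmetries of the full action. Their only non-vanishing commutators are (\ref{vir}).}

\head{Proof:}
For the $B_n^\pm$, combine lemma~3 with proposition~3. Write $\mathscr E=\partial_t\gamma-X$. Since $\sigma(\mathscr E,\mathscr E)=0$, eq.~(\ref{dL}) shows that $\alpha(t)\mathscr E$ is a dynamical symmetry for any function $\alpha$. Its derivative in a direction $V$ is $\alpha\,(\frac{\D}{\D t}V-DX\cdot V)$. Therefore
\[
[\alpha\mathscr E,\beta\mathscr E]=(\alpha\dot\beta-\beta\dot\alpha)\,\mathscr E\;\;,\;\;
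[\alpha\mathscr E,V_\ell]=\alpha\,\bigl(\partial_tV_\ell+[V_\ell,X]\bigr)=0 .
\]
With $\alpha=-t^{n+1}$ and $\beta=-t^{m+1}$, these are the remaining commutators. The $A_n$ contain $\partial_t\gamma$, with distinct powers of $t$, whereas the $B_n^\pm$ do not contain it. This gives the linear independence.\eop

To interpret the generators, define the Cauchy transform $\varphi(a)=M(N_a)/2\pi$. It is holomorphic in the solid. Up to normalisation, it is the complex electric field produced there by a charge density $P'(U)$ in the eroded layer and a neutralising charge at the source.

\head{Proposition 5:}
{\it Under $B_n^+$, the field $\varphi$ transforms exactly as a primary field of weight $\xi$,
\begin{equation}\label{primary}
\delta\varphi(a)=-\bigl(a^{n+1}\partial_a+(n+1)\xi a^n\bigr)\varphi(a),
\end{equation}
while $\bar\varphi$ and $M(1)$ are invariant. The condition $\wh=0$ is preserved. If it holds, then to first order in $h$
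\begin{equation}\label{limit}
B_n^+h=-\chi'\Bigl(\frac{\II\chi^{n+1}}{\chi'}\,\partial_r+(n+1)\xi\chi^n\Bigr)\frac1{\chi'}\,\Pi_+h ,
\end{equation}
with $\chi$ and $\chi'=\D\chi/\D\zeta$ taken at $\zeta=\nu t-\II r$. The conjugate statements hold for $B_n^-$. For $L\to\infty$, the linearised generators (\ref{gen}) become (\ref{lingen}).}

\head{Proof:}
By (\ref{Wl}), $\delta M(u)=M(\ell_n^+u)$ for fixed $u$. Now use (\ref{ellN}) and $\ell_n^+\overline{N_a}=\ell_n^+1=0$. If $\wh=0$, then $U=0$ and (\ref{V}) gives $\delta\wh=0$.

For ${\rm Re}\,\zeta>{\rm Re}\,\zeta'$, with $k$ running through the positive multiples of $2\pi/L$,
\[
\chi'(\zeta)\,N_{\chi(\zeta)}(\zeta')=\partial_\zeta\ln\bigl(1-e^{2\pi(\zeta'-\zeta)/L}\bigr)=\frac{2\pi}L\sum_{k>0}e^{k(\zeta'-\zeta)} .
\]
For $\wh=0$ one has $M(u)=\int\D r\,h(r)\,u(r,\nu t)+{\rm O}(h^2)$. Hence, to first order, $\chi'\varphi$ has the boundary value $\Pi_+h$ at $\zeta=\nu t-\II r$. In the same way, $\bar\varphi$ gives $\Pi_-h$, and $M(1)$ gives the zero mode. So (\ref{primary}) becomes (\ref{limit}). For $L\to\infty$, $\chi\to\zeta$ locally uniformly, with all derivatives, so the coefficients of (\ref{limit}) converge to those of (\ref{lingen}). For $A_n$, note that $X$ reduces to (\ref{HS}) when $\wh=0$.\eop

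\head{Comment 3:}
This answers the geometrical question of \cite{H17}. {\em The non-local generators $B_n^\pm$ are ordinary conformal transformations of the solid, acting on the electric field of the eroded layer.} The non-locality and the non-linearity arise when the interface is reconstructed from that field. By (\ref{elln},\ref{Wl}), the conjugate field $U_+$ has weight $1-\xi$. The two weights add up to one, which is the constraint of `case~A' in \cite{H17}, the case realised by the {\sc dle} response.

\section{Ward identities for connected $n$-point functions}

We return to the slab, for any $d$, with an initially flat interface. Correlators are generated by the average of $\exp\int\D\vec r\,p(\vec r)h(s,\vec r)$. Its saddle point solves the equations of motion, with $H$ continuous and
\begin{equation}\label{bc}
H(0,\vec r)=0\;\;,\;\;\wh(s^-,\vec r)=p(\vec r)\;\;,\;\;\wh=0\;\mbox{ for }t>s .
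\end{equation}
Take $p=\sum_{j=1}^np_je^{\II\vec k_j\cdot\vec r}$ and expand in formal power series in the $p_j$, around $h=\wh=0$. At each order one must solve $\partial_t\wh=\nu|D|\wh+\ldots$ backwards in time and then $\partial_th=-\nu|D|h+2\nu T\wh+\ldots$ forwards, where the dots are known from lower orders. So the formal solution exists and is unique. By translation-invariance, the coefficient of each monomial is a single Fourier mode.

\head{Definition 5:}
{\it The {\bf connected tree-level correlator} $C_{n+1}(t,s;\vec k_1,\ldots,\vec k_n)$ is the coefficient of $p_1\cdots p_n\,e^{\II(\vec k_1+\cdots+\vec k_n)\cdot\vec r}$ in this solution $h(t,\vec r)$.}

\medskip
This is the sum of the tree diagrams for the joint cumulant of $h(t,\vec0)$ and the $n$ modes $\int\D\vec r\,e^{\II\vec k_j\cdot\vec r}h(s,\vec r)$. For the noises (\ref{noises}), rescaling $\wh$ puts a factor $1/T$ in front of the action, so $C_{n+1}\propto T^n$ is the leading term of the weak-noise expansion.

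\head{Proposition 6:}
{\it For $t\leq s$, the formal solution obeys the {\bf Ward identities}
\begin{subequations}\label{ward}
\begin{align}
U\bigl(\vec r,H(s,\vec r)\bigr)&=f\bigl(p(\vec r)\bigr),\label{w1}\\
\int_\sB\!\D\vec r\int_0^{H(t,\vec r)}\!\!\D y\;P'(U)\,e^{|\vec k|y-\II\vec k\cdot\vec r}&=\nu tL^d\,\delta_{\vec k,\vec0}\label{w2}
\end{align}
\end{subequations}
with a time-independent harmonic $U$. For $t\geq s$, the difference of the two sides of (\ref{w2}), with $U$ replaced by $0$, is independent of $t$. These relations determine all $C_{n+1}$.}

\head{Proof:}
The identities behind proposition~2 hold for all smooth families of paths. Hence they hold for their Taylor coefficients, and by multilinearity for complex formal series. So $U$ and $M$ are constant on each side of $t=s$. By (\ref{bc}), $M=0$ at $t=0$, eq.~(\ref{w1}) holds at $t=s^-$, and $U=0$ for $t>s$. At a given order, (\ref{w1}) expresses $U$ through terms of lower order. The moment identities then contain the unknown term of $h$ only through its Fourier coefficient, multiplied by $L^de^{\nu|\vec k|t}$.\eop

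\head{Comment 4:}
By (\ref{Wl}), every $V_\ell$ preserves each of the conditions $M=0$ and $U=0$. So the symmetry is broken neither by the flat initial state nor by the final condition $\wh=0$. The identity operator $\ell=1$ gives one more symmetry, which commutes with all $V_\ell$ and under which $M$ and $U$ have the charges $+1$ and $-1$. It plays the r\^ole of the mass in Schr\"odinger-invariance \cite{PH}.

\section{Co-variant responses and correlators}

Define the {\bf dressed height} $\Phi$ by its Fourier coefficients $\Phi_{\vec k}=L^{-d}e^{-\nu|\vec k|t}M(e^{|\vec k|y-\II\vec k\cdot\vec r})$. It agrees with $h$ up to terms of order $h^2$ and $\wh$. A second source of particles, of strength $j(t)$ and at a point $\vec x_0=(\vec0,y_0)$ of the fluid, adds $j(t)U(\vec x_0)$ to $\sH$, because $U(\vec x_0)$ is the average of $f(\wh)$ in the harmonic measure seen from $\vec x_0$.

\head{Proposition 7:}
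{\it For any noise function, and on every solution which starts from the flat interface, $\Phi$ is linear in $j$. For $\nu t>y_0$,}
\begin{equation}\label{resp}
\frac{\delta\Phi(t,\vec r)}{\delta j(s)}=\frac{\Theta(t-s)}{L^d}\sum_{\vec k}e^{\II\vec k\cdot\vec r-|\vec k|(\nu t-y_0)} .
\end{equation}

\head{Proof:}
By (\ref{read}), the new term adds $j\,u(\vec x_0)$ to $\mu_\sH(u)$ and leaves $W_\sH=0$. Hence $M(u)=u(\vec x_0)\int_0^t\D s\,j(s)$.\eop

For $d=1$, $y_0\to\nu s$ and $L\to\infty$, eq.~(\ref{resp}) becomes $\pi^{-1}\nu(t-s)/(\nu^2(t-s)^2+r^2)$, the co-variant response of \cite{H17}. That form therefore extends to the full action, if the height is replaced by the dressed height. The correlators of $h$ come from undoing the dressing.

\head{Proposition 8:}
{\it Set $\vec k_3=-\vec k_1-\vec k_2$, $\Lambda=|\vec k_1|+|\vec k_2|+|\vec k_3|$, $c_i=C_2(s,s;\vec k_i)$ and $f_3=f'''(0)$. In any dimension, with limits understood for vanishing momenta,}
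\begin{align}
C_2(t,s;\vec k)&=\frac T{|\vec k|}\Bigl(e^{-\nu|\vec k||t-s|}-e^{-\nu|\vec k|(t+s)}\Bigr),\label{C2}\\
C_3(s,s;\vec k_1,\vec k_2)&=2T(c_1+c_2+c_3)-|\vec k_1|c_2c_3-|\vec k_2|c_3c_1-|\vec k_3|c_1c_2\nonumber\\
&\qquad-(12T^2-f_3)\,\frac{1-e^{-\nu\Lambda s}}\Lambda .\label{C3}
\end{align}

\head{Proof:}
Inverting $f$ gives $P'(U)=1-2TU+(6T^2-f_3/2)U^2+{\rm O}(U^3)$. At first order, (\ref{w1}) gives $U=\sum_jp_je^{\II\vec k_j\cdot\vec r+|\vec k_j|(y-\nu s)}$. For $t\leq s$, eq.~(\ref{w2}) then reads
\[
e^{\nu|\vec k|t}\,C_2=2Te^{-\nu|\vec k|s}\int_0^{\nu t}\!\D y\;e^{2|\vec k|y},
\]
and for $t\geq s$ the left-hand side is constant. This is (\ref{C2}).

Write the term of $U$ of order $p_1p_2$ as $\beta\,e^{-\II\vec k_3\cdot\vec r+|\vec k_3|(y-\nu s)}$. At this order and for $t=s$, eqs.~(\ref{ward}) read
\begin{gather*}
\beta+|\vec k_1|c_2+|\vec k_2|c_1=2T,\\
C_3+|\vec k_3|c_1c_2-2T(c_1+c_2)-\beta c_3+(12T^2-f_3)\,\frac{1-e^{-\nu\Lambda s}}\Lambda=0 .
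\end{gather*}
In the second line, the first three terms come from the region between $y=\nu s$ and $y=H$, and the last two from $0<y<\nu s$. Eliminating $\beta$ gives (\ref{C3}).\eop

Eq.~(\ref{C2}) is the known correlator of (\ref{lin}), which the symmetry of the noiseless equation could not produce \cite{H17}. In one dimension, the Ward identities can be solved to all orders when the momenta have a common sign.

\head{Proposition 9:}
{\it Let $d=1$ and $k_1,\ldots,k_n>0$. At $t=s$, and with $h'=\partial_rh$, the formal solution obeys
\begin{equation}\label{image}
(1-\II h')\,P'\bigl(U(r,H)\bigr)=(1+\II h')\,P'\bigl(U(r,-H)\bigr).
\end{equation}
The stationary correlators are given by (\ref{chiral}).}

\head{Proof:}
Only positive Fourier modes occur in $h$ and $U$. Hence $P'(U)=\Psi(\zeta^*)$ depends only on $\zeta^*=y+\II r$, and
\[
\Psi(\zeta^*)=1+\sum_{k>0}\Psi_k\,e^{k(\zeta^*-\nu s)},
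\]
with finitely many terms at each order. For any $Z(r,y)$ periodic in $r$,
\[
\int\!\D r\int_0^H\!\D y\,(\partial_y\pm\II\partial_r)Z=\int\!\D r\,(1\mp\II h')\,Z|_{y=H}-\int\!\D r\,Z|_{y=0}.
\]
Let $k>0$. For the upper sign take $Z=e^{k\zeta}\Psi(\zeta^*)$. The integrand on the left is then $2kZ$, whose integral vanishes by (\ref{w2}). For the lower sign take $Z=e^{k\zeta}\Psi(-\zeta)$, for which the integrand itself vanishes. The two choices agree on $y=0$, where $\zeta^*=-\zeta$. Subtracting,
\[
\int\!\D r\;e^{kH-\II kr}\Bigl[(1-\II h')\Psi(H+\II r)-(1+\II h')\Psi(-H+\II r)\Bigr]=0\qquad\mbox{for all }k>0 .
\]
The bracket has no term of order zero and contains positive modes only. If it were non-zero, its lowest-order term would violate this identity. This proves (\ref{image}).

By (\ref{w1}), the two values of $\Psi$ are
\[
\Psi(H+\II r)=1+\sum_{k>0}\Psi_ke^{k(\II r+h)}=\frac1{f'(p)}\;\;,\;\;
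\Psi(-H+\II r)=1+\sum_{k>0}\Psi_k\,e^{-2\nu ks}\,e^{k(\II r-h)} .
\]
At each order, the first equation gives the $\Psi_k$ from lower orders, and then (\ref{image}) gives $h$. By induction, all coefficients are polynomials in the quantities $e^{-2\nu ks}$, hence bounded. So $\Psi(-H+\II r)\to1$ as $s\to\infty$, order by order. In the limit, (\ref{image}) becomes
\begin{equation}\label{slope}
f'(p)=\frac{1-\II h'}{1+\II h'}\;\;,\;\;\mbox{that is}\;\;\;h'=\II\,g(p).
\end{equation}
The coefficient of $p_1\cdots p_n$ in $g(p)$ is $g^{(n)}(0)e^{\II Kr}$. This is (\ref{chiral}) for $\tau=0$.

For $t>s$, the height obeys (\ref{HS}). The harmonic function with boundary value $h$ has the form $v(\zeta^*)$. On $\Sigma$, this gives $G_hh=(\partial_y-h'\partial_r)v=(1-\II h')v'$ and $h'=(h'+\II)v'$. Hence $G_hh=-\II h'$, and the mode $K$ decays as $e^{-\nu K\tau}$.\eop

\head{Comment 5:}
For gaussian noise, $g=Tp/(1+Tp)$ and $g^{(n)}(0)=(-1)^{n-1}n!\,T^n$. For shot noise, $g=\tanh Tp$, so the amplitudes are the signed tangent numbers:
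\[
KC_2=T\;,\;\;C_3=0\;,\;\;KC_4=-2T^3\;,\;\;C_5=0\;,\;\;KC_6=16T^5\qquad(\tau=0).
\]
Eq.~(\ref{lin}) driven by additive shot noise would instead give $KC_{n+1}=(2T)^n/2$. The non-linearity thus contributes at the same order as the non-gaussian noise, and for shot noise it cancels all odd cumulants of this family.

\medskip
Our last example shows that the superselection rule suggested by comment~4 holds beyond the saddle point.

\head{Example 4:}
On the lattice $(\mathbb Z/L\mathbb Z)^d\times\mathbb Z$, let the sites with $y\geq1$ be solid at $t=0$. Particles are released by independent Poisson processes, at rate $\nu$ from each site of the layer $y=0$. This is equivalent to a source at $y=-\infty$. Further particles are released at bounded rates $j(t,\vec x)\geq0$ from finitely many sites with $y\leq0$. Each particle performs an instantaneous simple random walk and removes the first solid site which it visits. Let $E_t$ be the set of removed sites.

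Let $u_1,\ldots,u_n$ be discrete harmonic functions on the whole lattice, bounded for $y\leq0$, and set $u=\sum_ia_iu_i$. Define the {\bf normal-ordered moment} $\mathscr M_n(t)$ as the coefficient of $a_1\cdots a_n$ in
\begin{equation}\label{normal}
\exp\Bigl(-\nu t\sum_{\vec r}u(\vec r,0)\Bigr)\prod_{\vec x\in E_t}\bigl(1+u(\vec x)\bigr).
\end{equation}
Since $2T=1$ here, $P(U)=\ln(1+U)$, and (\ref{normal}) is the lattice form of $e^F$, with $F$ from (\ref{free}). For $j=0$, $\mathscr M_1$ is the martingale used in \cite{JLS}.

\head{Proposition 10:}
{\it For all $L$, $t$ and $n\geq1$,
\begin{equation}\label{barg}
\bigl\langle\mathscr M_n(t)\bigr\rangle=\prod_{i=1}^n\int_0^t\!\D s\sum_{\vec x}j(s,\vec x)\,u_i(\vec x).
\end{equation}
In particular, the response of order $m$ of $\mathscr M_n$, taken at $j=0$, vanishes unless $m=n$.}

\head{Proof:}
At any time, $u$ is bounded on the fluid and its neighbouring sites, and a walk reaches the solid almost surely. By optional stopping, a particle released at $\vec x$ multiplies the product in (\ref{normal}) by a factor of conditional mean $1+u(\vec x)$. Given the release points $\vec x_1,\ldots,\vec x_N$, the mean of the product is therefore $\prod_l(1+u(\vec x_l))$. Its Poisson average is
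\[
\exp\Bigl(\nu t\sum_{\vec r}u(\vec r,0)+\int_0^t\!\D s\sum_{\vec x}j(s,\vec x)u(\vec x)\Bigr),
\]
and the coefficient of $a_1\cdots a_n$ in the mean of (\ref{normal}) is (\ref{barg}). The averages may be taken coefficient by coefficient. Indeed, harmonicity bounds $|u_i|$ by an exponential in $y$, and $E_t$ has $N$ sites, all with $y\leq N$. So each coefficient is at most exponential in the Poisson variable $N$.\eop

This is a Bargmann superselection rule for {\sc dle}, of the kind asked for in \cite{H17}. As in Schr\"odinger-invariant systems \cite{PH}, an average survives only if it contains as many response operators as scaling operators. Here it holds for the microscopic process itself, overhangs included.

{\small
\begin{thebibliography}{99}
\bibitem{AMS} T. Alazard, O. Meyrignac, D. Smets, Lyapunov functions, identities and the Cauchy problem for the Hele-Shaw equation, Comm. Math. Phys. {\bf 377}, 1421 (2020).
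\bibitem{AMW} O. Alekseev, M. Mineev-Weinstein, Stochastic Laplacian growth, {\tt [arXiv:1604.06822]}; Theory of stochastic Laplacian growth, {\tt [arXiv:1608.02260]}.
\bibitem{BPZ} A.A. Belavin, A.M. Polyakov, A.B. Zamolodchikov, Infinite conformal symmetry in two-dimensional quantum field theory, Nucl. Phys. {\bf B241}, 333 (1984).
\bibitem{BSY} A. Bou-Rabee, V. Silvestri, A. Yadin, Gaussian fluctuations for internal DLA on cylinders, {\tt [arXiv:2604.21142]}.
\bibitem{CS} W. Craig, C. Sulem, Numerical simulation of gravity waves, J. Comput. Phys. {\bf 108}, 73 (1993).
\bibitem{East} M. Eastwood, Higher symmetries of the Laplacian, Ann. of Math. {\bf 161}, 1645 (2005).
\bibitem{Gar} P.R. Garabedian, {\it Partial differential equations}, Wiley (New York 1964).
\bibitem{HP} M. Henkel, M. Pleimling, {\it Non-equilibrium phase transitions, vol.~2}, Springer (Heidelberg 2010).
\bibitem{H16} M. Henkel, Non-local meta-conformal invariance in diffusion-limited erosion, J. Phys. A {\bf 49}, 49LT02 (2016) {\tt [arXiv:1606.06207]}.
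\bibitem{H17} M. Henkel, Non-local meta-conformal invariance, diffusion-limited erosion and the XXZ chain, Symmetry {\bf 9}, 2 (2017) {\tt [arXiv:1611.02975]}.
\bibitem{HS19} M. Henkel, S. Stoimenov, Infinite-dimensional meta-conformal Lie algebras in one and two spatial dimensions, {\tt [arXiv:1810.09855]}.
\bibitem{HKS} M. Henkel, M.D. Kuczynski, S. Stoimenov, Boundedness of meta-conformal two-point functions in one and two spatial dimensions, {\tt [arXiv:2006.04537]}.
\bibitem{JLS} D. Jerison, L. Levine, S. Sheffield, Internal DLA and the Gaussian free field, Duke Math. J. {\bf 163}, 267 (2014) {\tt [arXiv:1101.0596]}; Internal DLA for cylinders, {\tt [arXiv:1310.5063]}.
\bibitem{KM} J. Krug, P. Meakin, Kinetic roughening of Laplacian fronts, Phys. Rev. Lett. {\bf 66}, 703 (1991).
\bibitem{Lannes} D. Lannes, {\it The water waves problem: mathematical analysis and asymptotics}, American Mathematical Society (Providence 2013).
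\bibitem{LB} A. Lef\`evre, G. Biroli, Dynamics of interacting particle systems: stochastic process and field theory, J. Stat. Mech. P07024 (2007).
\bibitem{MD} P. Meakin, J.M. Deutch, The formation of surfaces by diffusion limited annihilation, J. Chem. Phys. {\bf 85}, 2320 (1986).
\bibitem{MW93} M. Mineev-Weinstein, Multidimensional pattern formation has an infinite number of constants of motion, Phys. Rev. {\bf E47}, R2241 (1993).
\bibitem{MWZ} M. Mineev-Weinstein, P.B. Wiegmann, A. Zabrodin, Integrable structure of interface dynamics, Phys. Rev. Lett. {\bf 84}, 5106 (2000).
\bibitem{PH} A. Picone, M. Henkel, Local scale-invariance and ageing in noisy systems, Nucl. Phys. {\bf B688}, 217 (2004).
\bibitem{Rich} S. Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, J. Fluid Mech. {\bf 56}, 609 (1972).
\bibitem{SH22} S. Stoimenov, M. Henkel, Meta-Schr\"odinger invariance, {\tt [arXiv:2112.14143]}.
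\bibitem{Tauber} U.C. T\"auber, {\it Critical dynamics}, Cambridge University Press (Cambridge 2014).
\bibitem{Vas} A. Vasil'ev, Liouville and logarithmic actions in Laplacian growth, {\tt [arXiv:math-ph/0507025]}.
\bibitem{Zab} A. Zabrodin, Symmetric solutions of the dispersionless Toda hierarchy and associated conformal dynamics, {\tt [arXiv:1306.5168]}.
\end{thebibliography}}

\end{document}
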